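\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\textnormal{dist}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The critical sinh-Gordon flow without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fei, Jevnikar and Moon on the convergence of the critical sinh-Gordon flow with non-negative weights on a closed surface. An exact identity splits the energy into a logarithmic Hardy--Littlewood--Sobolev functional and a coercive functional. It follows that the sublevel sets below the concentration level are bounded, and no blow-up analysis is needed. The flow is then controlled by the maximum principle, and it converges for every initial datum below that level.
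\end{abstract}

\maketitle

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected surface of unit area with Gaussian curvature $K$. Let $h_1,h_2\ge0$ be smooth functions, neither identically zero, and fix $\rho_2\in(0,8\pi)$. We study the critical sinh-Gordon equation
\begin{equation}\label{eq}
-\Delta_g u=8\pi\Big(\frac{h_1e^u}{\int h_1e^u}-1\Big)-\rho_2\Big(\frac{h_2e^{-u}}{\int h_2e^{-u}}-1\Big)=:F(u),
\end{equation}
which comes from the statistical mechanics of point vortices of both signs \cite{JM,PL}. Unless otherwise indicated, integrals and the norms $\|\cdot\|_q$ are taken over $(\Sigma,dV_g)$, and $\overline u=\int u$. The solutions of \eqref{eq} are the critical points of
\[
J(u)=\frac12\int|\nabla u|^2-8\pi\log\int h_1e^u-\rho_2\log\int h_2e^{-u}+(8\pi-\rho_2)\overline u .
\]
This functional is unchanged when a constant is added to $u$, so we often restrict it to the Hilbert space $X=\{u\in H^1(\Sigma):\overline u=0\}$ with norm $\|\nabla u\|_2$. It is bounded below \cite{OS}, but not coercive.

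For $\rho_2=0$ and $h_1>0$, Ding, Jost, Li and Wang \cite{DJLW} found a curvature condition under which $J$ has a minimizer. Zhou \cite{Zhou} extended this to \eqref{eq} with constant weights. L.~Sun and X.~Zhu \cite{SZ} allowed sign-changing weights, assuming condition \eqref{cond} below on the whole set $\{h_1>0\}$, and also treated $\rho_2=8\pi$. On the parabolic side, Cast\'eras \cite{Cas} studied a mean field flow, whose critical case was analysed in \cite{LZ,SZflow}. Luo, Sun and Wang \cite{LSW} have recently studied a Toda flow. In the critical case, all these existence proofs go through a blow-up analysis of exact or approximate solutions.

Fei, Jevnikar and Moon \cite{FJM} introduced the gradient flow
\begin{equation}\label{flow}
\partial_te^u=\Delta_gu+F(u),\qquad u(\cdot,0)=u_0\in C^{2+\alpha}(\Sigma),\quad 0<\alpha<1,
\end{equation}
and proved two theorems about it. We give new proofs of both. The first is global existence.

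\begin{thm}\label{global}
For every $u_0\in C^{2+\alpha}(\Sigma)$, problem \eqref{flow} has exactly one solution on $\Sigma\times[0,\infty)$ that belongs to $C^{2+\alpha,1+\alpha/2}(\Sigma\times[0,T])$ for all $T<\infty$.
\end{thm}

The second needs some notation. Let $G_p$ be the Green function and $A(p)$ its regular part:
\[
-\Delta_gG_p=8\pi(\delta_p-1),\qquad \overline{G_p}=0,\qquad A(p)=\lim_{x\to p}\big(G_p(x)+4\log\dist_g(x,p)\big).
\]
Let $\Gamma_p$ be the set of critical points in $X$ of
\[
\tilde J_p(w)=\frac12\int|\nabla w|^2-\rho_2\log\int h_2e^{w-G_p},
\]
that is, the set of solutions $w\in X$ of
\begin{equation}\label{smf}
-\Delta_gw=\rho_2\Big(\frac{h_2e^{w-G_p}}{\int h_2e^{w-G_p}}-1\Big).
\end{equation}
With the convention $-\log0=+\infty$, put
\[
\Lambda(p)=\inf_{w\in\Gamma_p}\tilde J_p(w)-4\pi A(p)-8\pi\log h_1(p),\qquad L_*=\inf_\Sigma\Lambda-8\pi\log\pi-8\pi .
\]
By Lemma \ref{sub} below, $\Lambda$ attains its minimum, and $h_1>0$ at every minimum point.

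\begin{thm}\label{main}
Assume that
\begin{equation}\label{cond}
\Theta(p):=8\pi-\rho_2-2K(p)+\Delta_g\log h_1(p)>0
\end{equation}
at some minimum point $p$ of $\Lambda$. Then there are smooth functions $u_0$ with $J(u_0)<L_*$. For every $u_0\in C^{2+\alpha}(\Sigma)$ with $J(u_0)<L_*$, the solution of \eqref{flow} converges in $C^2(\Sigma)$, as $t\to\infty$, to a solution of \eqref{eq}.
\end{thm}

This contains \cite[Theorem 1.2]{FJM}. There \eqref{cond} is assumed at all minimum points, $h_1h_2\not\equiv0$ is required, and convergence is asserted for some initial datum.

The proof starts from an identity. Given $u\in X$, let $f=h_1e^u/\int h_1e^u$ and write $u=G_f-w$, where $G_f$ is the Green potential of $f$. Then $J(u)$ is the sum of a logarithmic Hardy--Littlewood--Sobolev (HLS) functional of $f$ and a functional of $w$. The latter is coercive uniformly in $f$, simply because the Green function is bounded below. A single inequality for the former (Lemma \ref{key}) then shows that $\{J\le L\}$ is bounded in $X$ for each $L<L_*$. No equation is used in this step. It replaces the Brezis--Merle estimates, the rescalings, the classification of entire solutions and the neck analysis of the earlier proofs. The test function is given by one formula, and its energy is computed by integrating by parts. For the flow, the maximum principle bounds $\|u\|_\infty$ in terms of the length of the trajectory (Lemma \ref{apriori}), and this estimate serves for both theorems.

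Several ingredients have a history. The duality between Moser--Trudinger and logarithmic HLS inequalities goes back to \cite{Be,CL}. It was applied to systems and to vortex models in \cite{SW,RS}. The closest precedent for Lemma \ref{key} is the work of Okikiolu \cite[Propositions 2.9, 2.12, 2.13]{Ok}. She proves separately a lower bound, the sharp bound for concentrating densities, and an improved bound for non-concentrating ones. We obtain estimates of all three kinds at once from a quadratic partition of unity, a device borrowed from the IMS localization formula \cite{CFKS}. Our bound on $w$ has an analogue for the Toda flow in \cite{LSW}. The test function is a variant of the one in \cite{DJLW}, in the form familiar from gluing constructions such as \cite{EF}. Auxiliary potentials like the one in Lemma \ref{apriori} are common in curvature flows \cite{Ham}. As in \cite{FJM,LSW}, convergence rests on Simon's method \cite{Si}.

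Section 2 contains the lower bounds for $J$. Theorem \ref{global} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Lower bounds for the energy}

\subsection{Preliminaries}

We use two classical inequalities. The Moser--Trudinger inequality \cite{Fo,DJLW} states that
\begin{equation}\label{MT}
\log\int e^w\le\frac1{16\pi}\|\nabla w\|_2^2+C\qquad\text{for all }w\in X .
\end{equation}
Together with Rellich's theorem, it shows that $w_n\rightharpoonup w$ in $H^1$ implies $e^{\pm w_n}\to e^{\pm w}$ in $L^q$ for all $q<\infty$. The sharp logarithmic HLS inequality \cite{Be,CL} states that, if $\phi\in L^2(\R^2)$ is non-negative with compact support and $M=\int_{\R^2}\phi\,dz$, then
\begin{equation}\label{HLS}
-2\iint_{\R^2\times\R^2}\phi(z)\phi(z')\log|z-z'|\,dz\,dz'\le M\int_{\R^2}\phi\log\phi\,dz+M^2(1+\log\pi-\log M).
\end{equation}
Here and below $0\log0=0$.

The kernel $G(x,y)=G_y(x)$ is symmetric, smooth off the diagonal and bounded below. In an isothermal chart $z$ with $g=e^\psi|dz|^2$, the function $G(x,y)+4\log|z(x)-z(y)|$ extends continuously to the diagonal, with value $A(p)-2\psi(p)$ at $(p,p)$.

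Let $\PP$ be the compact space of probability measures on $\Sigma$ with the weak-$*$ topology. We identify a probability density $f$ with $f\,dV_g\in\PP$. For $\mu\in\PP$ and $w\in X$ set
\[
G_\mu=\int G_y\,d\mu(y),\qquad \tilde J_\mu(w)=\frac12\int|\nabla w|^2-\rho_2\log\int h_2e^{w-G_\mu},
\]
so that $\tilde J_{\delta_p}=\tilde J_p$. Since $y\mapsto G_y$ is continuous into $L^1$, so is $\mu\mapsto G_\mu$.

\begin{lemma}\label{sub}
\textup{(i)} There are $c,C>0$ such that $\tilde J_\mu(w)\ge c\|\nabla w\|_2^2-C$ for all $\mu\in\PP$ and $w\in X$.

\textup{(ii)} If $\mu_n\to\mu$ in $\PP$ and $w_n\rightharpoonup w$ in $X$, then $\liminf\tilde J_{\mu_n}(w_n)\ge\tilde J_\mu(w)$.

\textup{(iii)} We have $\inf_{\Gamma_p}\tilde J_p=\min_X\tilde J_p$. The function $\Lambda$ attains a finite minimum, necessarily at a point where $h_1>0$.
\end{lemma}

\begin{proof}
We have $e^{-G_\mu}\le C$ uniformly in $\mu$, so (i) follows from \eqref{MT} and $\rho_2<8\pi$. In (ii), both $e^{-G_{\mu_n}}\to e^{-G_\mu}$ and $e^{w_n}\to e^w$ in $L^2$. Hence the logarithmic term converges, and the Dirichlet integral is weakly lower semicontinuous. By (i) and (ii), $\tilde J_p$ has a minimizer, which lies in $\Gamma_p$, and $p\mapsto\min_X\tilde J_p$ is lower semicontinuous. Thus $\Lambda$ is lower semicontinuous, and it is finite exactly where $h_1>0$.
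\end{proof}

\subsection{A logarithmic HLS inequality on $\Sigma$}

For a probability density $f\in L^2(\Sigma)$ define
\[
S(f)=\int f\log^+f,\qquad E(f)=\int f\log f-\frac12\int fG_f .
\]

\begin{lemma}\label{key}
There are continuous functions $\kappa:\PP\to[0,1]$ and $R:\PP\to\R$ such that $\kappa$ vanishes only at Dirac masses, $R(\delta_p)=1+\log\pi+\frac12A(p)$, and
\[
E(f)\ge\kappa(f)S(f)-R(f)\qquad\text{for every probability density }f\in L^2(\Sigma).
\]
\end{lemma}

\begin{proof}
Fix a smooth injective map $\chi=(\chi_1,\dots,\chi_N):\Sigma\to[0,1]^N$ with $|\chi|\equiv1$, such that each $\chi_j$ has compact support in an isothermal chart $z_j$, where $g=e^{\psi_j}|dz_j|^2$. To construct it, take a partition of unity $\{\eta_i\}$ subordinate to finitely many such charts, and positive smooth functions $\xi_0\equiv1,\xi_1,\dots,\xi_l$ that separate points. Then normalize the vector $(\eta_i\xi_k)_{i,k}$. Summing over $i$ recovers the ratios $\xi_k/\xi_0$, so the resulting map is injective.

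For $\mu\in\PP$ put $m=m(\mu)=\int\chi\,d\mu\in\R^N$ and $\kappa(\mu)=1-|m|$. Since $1-|m|^2=\int|\chi-m|^2d\mu$ and $\chi$ is injective, $\kappa$ vanishes only at Dirac masses.

Consider the kernel
\[
k(x,y)=\frac12G(x,y)+2\sum_j\chi_j(x)\chi_j(y)\log|z_j(x)-z_j(y)| .
\]
Because $1-\chi(x)\cdot\chi(y)=\frac12|\chi(x)-\chi(y)|^2$, we can rewrite it as
\[
k(x,y)=\frac14|\chi(x)-\chi(y)|^2G(x,y)+\frac12\sum_j\chi_j(x)\chi_j(y)\big(G(x,y)+4\log|z_j(x)-z_j(y)|\big).
\]
So $k$ is continuous on $\Sigma\times\Sigma$, and $k(p,p)=\frac12A(p)-\sum_j\chi_j(p)^2\psi_j(p)$.

Now let $m=m(f)$. In the $j$-th chart apply \eqref{HLS} to $\phi=\chi_jfe^{\psi_j}$, which has mass $m_j$. Summing over $j$ gives
\begin{equation}\label{sum}
\frac12\int fG_f\le\int(m\cdot\chi)f\log f+R_0(f),
\end{equation}
where
\[
R_0(\mu)=\iint k\,d\mu\,d\mu+\sum_j\Big(m_j\int\chi_j(\psi_j+\log\chi_j)\,d\mu+m_j^2(1+\log\pi-\log m_j)\Big).
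\]
The function $R_0$ is continuous on $\PP$. For $\mu=\delta_p$ we have $m_j=\chi_j(p)$, so the terms containing $\psi_j$ and $\log\chi_j$ cancel, and $R_0(\delta_p)=1+\log\pi+\frac12A(p)$.

Finally let $a=1-m\cdot\chi$. Then $\kappa(f)\le a\le1$ and $\int af=1-|m|^2$. By \eqref{sum}, the inequality $t\log t\ge t\log^+t-\sqrt t$ and the Cauchy--Schwarz inequality,
\[
E(f)+R_0(f)\ge\int af\log f\ge\kappa(f)S(f)-\int a\sqrt f\ge\kappa(f)S(f)-\sqrt{1-|m|^2}.
\]
The lemma follows with $R=R_0+\sqrt{1-|m|^2}$.
\end{proof}

\subsection{Boundedness of sublevel sets}

\begin{prop}\label{lower}
\textup{(i)} $J$ is bounded below, and for $u\in H^1(\Sigma)$ and $f=h_1e^u/\int h_1e^u$,
\begin{equation}\label{grad}
\|\nabla u\|_2^2\le C\big(1+|J(u)|+S(f)\big).
\end{equation}

\textup{(ii)} For every $L<L_*$, the set $\{u\in X:J(u)\le L\}$ is bounded in $X$.
\end{prop}

\begin{proof}
We may assume $u\in X$. Put $w=G_f-u\in X$. Since $-\Delta_gG_f=8\pi(f-1)$,
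\[
\frac12\|\nabla u\|_2^2=\frac12\|\nabla w\|_2^2+\int\nabla G_f\cdot\nabla u-\frac12\|\nabla G_f\|_2^2
=\frac12\|\nabla w\|_2^2+8\pi\int fu-4\pi\int fG_f .
\]
The definition of $f$ gives $\int fu-\log\int h_1e^u=\int f\log f-\int f\log h_1$. As $e^{-u}=e^{w-G_f}$, we arrive at the identity
\[
J(u)=8\pi E(f)-8\pi\int f\log h_1+\tilde J_f(w).
\]
Lemma \ref{key} and Jensen's inequality now yield
\begin{equation}\label{master}
J(u)\ge8\pi\kappa(f)S(f)-8\pi R(f)-8\pi\log\int h_1f+\tilde J_f(w).
\end{equation}
Since $R$ is bounded and $\int h_1f\le\max h_1$, Lemma \ref{sub}(i) gives
\begin{equation}\label{rough}
J(u)\ge8\pi\kappa(f)S(f)+c\|\nabla w\|_2^2-C .
\end{equation}
Moreover $\|\nabla G_f\|_2^2=16\pi\big(\int f\log f-E(f)\big)\le16\pi S(f)+C$ by Lemma \ref{key}. Since $u=G_f-w$, these two estimates prove (i).

For (ii), suppose that $J(u_n)\le L$ and $\|\nabla u_n\|_2\to\infty$, and define $f_n,w_n$ as above. Then $S(f_n)\to\infty$ by (i). By \eqref{rough}, $\kappa(f_n)\to0$ and $w_n$ is bounded in $X$. So along a subsequence $f_n\to\delta_p$ for some $p\in\Sigma$, and $w_n\rightharpoonup w$. Discard the first term on the right of \eqref{master} and pass to the limit with Lemma \ref{sub}(ii), (iii):
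\[
L\ge-8\pi-8\pi\log\pi-4\pi A(p)-8\pi\log h_1(p)+\tilde J_p(w)\ge L_* .
\]
This contradicts $L<L_*$.
\end{proof}

\section{Global existence of the flow}

\subsection{Short-time existence}

We use the linear theory of uniformly parabolic equations \cite{Lie}: the maximum principle, the Schauder theory, and the Krylov--Safonov estimate. The last of these says that a bounded solution of $u_t-a\Delta_gu=\phi$ satisfies an interior H\"older estimate depending only on upper bounds for $|u|$, $|\phi|$, $a$ and $1/a$, where $a>0$.

Write \eqref{flow} as $u_t-e^{-u_0}\Delta_gu=(e^{-u}-e^{-u_0})\Delta_gu+e^{-u}F(u)$. The usual contraction argument in $C^{2+\alpha,1+\alpha/2}$ gives a unique solution for a short time, which depends only on a bound for $\|u_0\|_{C^{2+\alpha}}$. Integrating \eqref{flow} against $1$ and against $u_t$, we find
\begin{equation}\label{diss}
\int e^{u(t)}=\int e^{u_0},\qquad \frac d{dt}J(u(t))=-\sigma(t)^2,\qquad\text{where }\ \sigma(t)=\|e^{u/2}u_t\|_2 .
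\end{equation}
Since $J$ is bounded below, $\int_0^T\sigma^2dt\le J(u_0)-\inf J<\infty$ on any interval of existence $[0,T)$.

\subsection{A priori estimate and global existence}

\begin{lemma}\label{apriori}
Let $u$ solve \eqref{flow} on $[0,T)$, where $T\le\infty$, and suppose that $\sup_t\|\nabla u(t)\|_2<\infty$.

\textup{(i)} The functions $e^{\pm u}$, $f_1=h_1e^u/\int h_1e^u$ and $f_2=h_2e^{-u}/\int h_2e^{-u}$ are bounded in $L^q$, uniformly in $t$, for each $q<\infty$.

\textup{(ii)} If also $\int_0^T\sigma\,dt<\infty$, then $\sup_t\|u(t)\|_{C^{2+\alpha}}<\infty$.
\end{lemma}

\begin{proof}
By \eqref{diss}, $\overline u=\log\int e^{u_0}-\log\int e^{u-\overline u}$, which is bounded by \eqref{MT} and Jensen's inequality. So $u$ is bounded in $H^1$. Jensen's inequality for the measures $h_i\,dV_g/\int h_i$ bounds $\int h_1e^u$ and $\int h_2e^{-u}$ away from zero, and (i) follows from \eqref{MT}.

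For (ii), let $U=G_{f_1}-\frac{\rho_2}{8\pi}G_{f_2}$, so that $-\Delta_gU=F(u)$. The flow then reads $e^uu_t=\Delta_g(u-U)$, or
\begin{equation}\label{heat}
(\partial_t-e^{-u}\Delta_g)(u-U)=-U_t .
\end{equation}
We have $\partial_tf_i=\pm f_i\,(u_t-\int f_iu_t)$ and $\sup_y\|G_y\|_3<\infty$. Hence (i) and H\"older's inequality give $\|U\|_\infty\le C$ and
\[
\|U_t\|_\infty\le C\sum_i\|\partial_tf_i\|_{3/2}\le C\sum_i\|f_iu_t\|_{3/2}\le C\sum_i\|f_ie^{-u/2}\|_6\,\sigma\le C\sigma .
\]
The maximum principle for \eqref{heat} now yields
\[
\|u(t)\|_\infty\le C+C\int_0^t\sigma\,ds\le C .
\]
Therefore $u_t-e^{-u}\Delta_gu=e^{-u}F(u)$ is uniformly parabolic with bounded right-hand side. Away from $t=0$, the Krylov--Safonov estimate bounds $u$, and hence $e^{-u}$ and $F(u)$, in some parabolic H\"older norm. The interior Schauder estimate, used first with that exponent and then with $\alpha$, proves (ii).
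\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Suppose that the maximal time of existence $T$ is finite. Proposition \ref{lower}(i), applied with the weight $1$ in place of $h_1$, gives
\[
J(u)+8\pi\log\frac{\int h_1e^u}{\int e^u}\ge-C .
\]
By \eqref{diss}, it follows that $\int h_1e^{u(t)}\ge c>0$. Thus $F(u)\le8\pi f_1\le Ce^u$, so $u_t\le e^{-u}\Delta_gu+C$, and $u\le\max u_0+CT$ by the maximum principle. Hence $f_1$ is bounded, and so is $\|\nabla u\|_2$ by \eqref{grad}. Also $\int_0^T\sigma\,dt\le(T\int_0^T\sigma^2dt)^{1/2}<\infty$. By Lemma \ref{apriori}, $u(t)$ is bounded in $C^{2+\alpha}$, so the solution continues past $T$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{A test function below $L_*$}

\begin{prop}\label{test}
Let $p$ be a minimum point of $\Lambda$. There are smooth functions $u_\eps$ such that
\[
J(u_\eps)\le L_*-2\pi\Theta(p)\,\eps\log\frac1\eps+O(\eps)\qquad\text{as }\eps\to0^+ .
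\]
\end{prop}

\begin{proof}
Let $w$ minimize $\tilde J_p$ on $X$. Take an isothermal chart centred at $p$, with $g=e^\psi|dz|^2$ and $\psi(0)=0$, that contains the closure of a disc $D=\{|z|<r\}$. The function $H=G_p+4\log|z|$ is smooth in the chart, and $H(0)=A(p)$. Since $e^{-G_p}=|z|^4e^{-H}$ is smooth and vanishes at $p$, equation \eqref{smf} shows that $w$ is smooth. At $p$, the operator $\Delta_g$ agrees with the Euclidean Laplacian $\Delta$, and
\begin{equation}\label{laps}
\Delta H(0)=8\pi,\qquad\Delta w(0)=\rho_2,\qquad\Delta\psi(0)=-2K(p).
\end{equation}
Fix $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $\eta=1$ on $D'=\{|z|<r/2\}$. Define
\[
\Phi=G_p-2\eta\log\Big(1+\frac\eps{|z|^2}\Big),\qquad u_\eps=\Phi-w,\qquad b=\frac{\eps}{\pi(|z|^2+\eps)^2},\qquad\lambda=\eps\log\frac1\eps .
\]
On $D'$ we have $\Phi=H-2\log(|z|^2+\eps)$, so $\Phi$ is smooth. Outside $D'$ we have $\Phi-G_p=O(\eps)$ in $C^2$. Since $2\Delta\log(|z|^2+\eps)=8\pi b$, it follows that
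\begin{gather}
\Phi=H-2\log(|z|^2+\eps)+O(\eps)\quad\text{on }D,\label{Phi}\\
\int\nabla\Phi\cdot\nabla\phi=8\pi\int_D\phi\,b\,dz-8\pi\overline\phi+O\Big(\eps\sup_{\Sigma\setminus D'}|\phi|\Big)\quad\text{for }\phi\in C^\infty(\Sigma).\label{parts}
\end{gather}

In the variable $s=|z|^2$, the radial measure $b\,dz$ becomes $\eps(s+\eps)^{-2}ds$. A fixed function $\phi\in C^\infty(\overline D)$ has circular means $\phi(0)+\frac14\Delta\phi(0)s+O(s^2)$. Integration in $s$ therefore gives
\begin{equation}\label{mom}
\int_D\phi\,b\,dz=\phi(0)+\frac\lambda4\Delta\phi(0)+O(\eps),\qquad\int_Db\log(|z|^2+\eps)\,dz=\log\eps+1+O(\eps).
\end{equation}
Similarly, since $\overline{G_p}=\overline w=0$ and $\eta e^\psi=1+O(|z|)$,
\[
\overline{u_\eps}=\overline\Phi=-2\pi\int_0^{r^2}\log\Big(1+\frac\eps s\Big)ds+O(\eps)=-2\pi\lambda+O(\eps).
\]
Take $\phi=\Phi$ and $\phi=w$ in \eqref{parts}, and use \eqref{laps}, \eqref{Phi} and \eqref{mom}:
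\begin{align*}
\frac12\int|\nabla\Phi|^2&=4\pi\big(A(p)+2\pi\lambda-2\log\eps-2\big)+8\pi^2\lambda+O(\eps),\\
\int\nabla\Phi\cdot\nabla w&=8\pi w(p)+2\pi\rho_2\lambda+O(\eps).
\end{align*}
The multiples of $\lambda$ cancel in the following sum:
\begin{equation}\label{quad}
\frac12\int|\nabla u_\eps|^2+(8\pi-\rho_2)\overline{u_\eps}=\frac12\int|\nabla w|^2+4\pi A(p)-8\pi w(p)-8\pi\log\eps-8\pi+O(\eps).
\end{equation}

It remains to bound the two exponential integrals from below. Since $\Phi\le G_p$,
\begin{equation}\label{exp2}
\int h_2e^{-u_\eps}\ge\int h_2e^{w-G_p}.
\end{equation}
Next put $\phi=h_1e^{H-w+\psi}$. Then $\phi(0)>0$, and $\Delta\phi(0)/\phi(0)\ge\Delta\log\phi(0)=\Theta(p)$ by \eqref{laps}. By \eqref{Phi}, $\int h_1e^{u_\eps}\ge\frac\pi\eps(1+O(\eps))\int_D\phi\,b\,dz$. Hence \eqref{mom} gives
\begin{equation}\label{exp1}
\log\int h_1e^{u_\eps}\ge\log\frac\pi\eps+\log h_1(p)+A(p)-w(p)+\frac\lambda4\Theta(p)+O(\eps).
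\end{equation}
Inserting \eqref{quad}--\eqref{exp1} into $J$, we obtain
\[
J(u_\eps)\le\tilde J_p(w)-4\pi A(p)-8\pi\log h_1(p)-8\pi\log\pi-8\pi-2\pi\Theta(p)\lambda+O(\eps).
\]
By the choice of $p$ and $w$, this is the assertion.
\end{proof}

\begin{remark}
Under \eqref{cond}, Propositions \ref{lower} and \ref{test} show that minimizing sequences of $J$ are bounded in $X$. So $J$ has a minimizer, and it is a smooth solution of \eqref{eq}. As an initial datum it gives a constant flow, so \cite[Theorem 1.2]{FJM}, as stated, follows from these two propositions alone. Section 3 and the next subsection are needed to treat all data with $J(u_0)<L_*$.
\end{remark}

\subsection{Convergence of the flow}

We use the {\L}ojasiewicz--Simon inequality in the following form \cite[Theorem 1]{FM}. Let $J$ be real analytic on a Hilbert space $X$, and let $u_*$ be a critical point at which $J''(u_*):X\to X^*$ is Fredholm of index zero. Then there are $Z>0$ and $\theta_*\in[\frac12,1)$ such that
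\begin{equation}\label{LS}
\|J'(u)\|_{X^*}\ge Z\,|J(u)-J(u_*)|^{\theta_*}\qquad\text{for all $u$ near $u_*$ in }X .
\end{equation}
Our functional meets these hypotheses. Indeed, \eqref{MT} bounds $\int e^{|u|}$ on every ball of $X$, so the power series of $\int h_ie^{\pm u}$ have infinite radius of convergence. Also, $J'$ is the Riesz isomorphism minus the map $u\mapsto F(u)$, which takes weakly convergent sequences to strongly convergent ones. Hence $J''(u_*)$ is a compact perturbation of an isomorphism.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{test} and \eqref{cond}, $J(u_\eps)<L_*$ for small $\eps$. Now let $u_0\in C^{2+\alpha}(\Sigma)$ be any function with $J(u_0)<L_*$, and let $u$ be the global solution of \eqref{flow}. By \eqref{diss} and Proposition \ref{lower}(ii), $\|\nabla u(t)\|_2$ is bounded. Since $J'(u)\xi=-\int e^uu_t\xi$, Lemma \ref{apriori}(i) and Sobolev's inequality give
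\begin{equation}\label{slope}
\|J'(u(t))\|_{X^*}\le C\sigma(t).
\end{equation}
Let $J_\infty=\lim_{t\to\infty}J(u(t))$ and $y(t)=J(u(t))-J_\infty\ge0$.

We claim that, for some $\theta\in(0,1)$,
\begin{equation}\label{claim}
y(t)^\theta\le\|J'(u(t))\|_{X^*}\qquad\text{for all large }t.
\end{equation}
If not, there are $t_n\to\infty$ with $\|J'(u(t_n))\|_{X^*}<y(t_n)^{1-1/n}\to0$. The sequence $u(t_n)-\overline u(t_n)$ is bounded in $X$. By the form of $J'$ noted above, a subsequence converges strongly to a critical point $u_*$, and $J(u_*)=J_\infty$. Then \eqref{LS} gives $Z\le y(t_n)^{1-\theta_*-1/n}\to0$, which is absurd.

For large $t$ with $y(t)>0$, it follows from \eqref{diss}, \eqref{slope} and \eqref{claim} that
\[
-\frac d{dt}y^{1-\theta}=(1-\theta)y^{-\theta}\sigma^2\ge c\,\sigma .
\]
If $y$ reaches $0$, then $\sigma=0$ from that time on. In either case $\int_0^\infty\sigma\,dt<\infty$, so $u(t)$ is bounded in $C^{2+\alpha}$ by Lemma \ref{apriori}(ii). In particular $\|u_t\|_2\le C\sigma$ is integrable in time, and $u(t)$ converges in $L^2$ to some $u_\infty$. By the Arzel\`a--Ascoli theorem, the convergence holds in $C^2(\Sigma)$. Finally $\liminf_{t\to\infty}\sigma(t)=0$, so \eqref{slope} gives $J'(u_\infty)=0$. Thus $u_\infty$ solves \eqref{eq}.
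\end{proof}

\end{document}
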